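\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof for the VFPDK equation]{A Short Proof of Well-Posedness for the
Vlasov--Fokker--Planck--Dean--Kawasaki Equation}
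\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hao, Wu and Zimmer on the
Vlasov--Fokker--Planck--Dean--Kawasaki equation with correlated noise: strong
well-posedness for regular noise coefficients and bounded interactions, and
probabilistically weak existence for the square-root coefficient without interaction.
Uniqueness, the a priori bounds and the kinetic formulation all follow from one It\^o
identity for the difference of two solutions. Compactness follows by comparing a
solution with the Kolmogorov semigroup applied to its recent past. No Besov spaces,
doubling of variables or artificial viscosity are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A kinetic equation describes a large particle system by its density in phase space.
For finitely many particles this density fluctuates, and fluctuating hydrodynamics
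models the fluctuations by a conservative noise. For Langevin particles with mean-field
interaction, the argument of Dean \cite{De96} leads to the
Vlasov--Fokker--Planck--Dean--Kawasaki (VFPDK) equation of M\"uller, von Renesse and
Zimmer \cite{MRZ25}. With a Stratonovich noise $\xi_F$ that is white in time and
correlated in $(x,v)\in\R^{2d}$, it reads
\begin{equation}\label{eq:main}
 \partial_tf=\Delta_vf-v\cdot\nabla_xf-\nabla_v\cdot(f\,V\star_x\rho_f)
 +\nabla_v\cdot(vf)-\nabla_v\cdot(\sigma(f)\circ\xi_F),
 \qquad \rho_f=\int_{\R^d}f\,\dd v .
\end{equation}
The physical coefficient is $\sigma(f)=\sqrt f$.

The solution theory of \eqref{eq:main} is due to Hao, Wu and Zimmer
\cite[Theorem 1.1]{HWZ25}. The purpose of this paper is to give a simpler proof of
their theorem, which we now state. The hypotheses and the notions of solution are
recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
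Let the noise satisfy Assumption~\ref{ass:noise}. Let $f_0\ge0$ be $\cF_0$-measurable with
\begin{equation}\label{eq:data}
 M:=\operatorname*{ess\,sup}_{\omega}\|f_0(\omega)\|_{L^1}<\infty,
 \qquad \E\|f_0\|_{L^2}^2<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] Let $V\in L^\infty(\R^d;\R^d)$, let $\sigma$ be regular, and assume that
\begin{equation}\label{eq:datamoment}
 \E\int_{\R^{2d}}(|x|^2+|v|^2)f_0\,\dd x\,\dd v<\infty .
\end{equation}
Then \eqref{eq:main} has a unique probabilistically strong weak solution
(Definition~\ref{def:weak}), and it is a renormalized kinetic solution
(Definition~\ref{def:kin}).
\item[(ii)] Let $V=0$ and $\sigma(r)=\sqrt r$. Then \eqref{eq:main} has a
probabilistically weak renormalized kinetic solution (Definition~\ref{def:sqrt}).
\end{enumerate}
\end{theorem}

The hypothesis $V\in L^2$ of \cite{HWZ25} turns out to be unnecessary. In case (i) the
proof also gives continuous paths in $L^1$ and the pathwise stability estimate
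\eqref{eq:stabV}. As in \cite{HWZ25}, neither uniqueness nor equality of mass is
asserted in case (ii).

\subsection{Where the difficulties lie}
The energy estimate for \eqref{eq:main} controls $\nabla_vf$ but not $\nabla_xf$, so
the Aubin--Lions lemma does not apply. The noise is a nonlinear function of $f$ under a
derivative, and the friction coefficient $v$ is unbounded. Finally, the square root is
singular at zero, and removing the singularity by renormalization produces a source
term that is only integrable.

In \cite{HWZ25}, compactness comes from estimates in anisotropic Besov spaces, proved by
freezing characteristics. Solutions are built from a Galerkin scheme with a velocity
truncation and a viscosity in $x$, and the square root is reached after four successive
limits. Uniqueness is proved by doubling the variables in the kinetic formulation.

\subsection{Main ideas and technical remarks}\

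{\bf One identity.} For regular $\sigma$ we apply It\^o's formula to $S(w)$, where $w$
is the difference of two solutions. If the second solution is zero, the result is the
kinetic formulation, and it contains the energy and entropy estimates. If $S$
approximates $|\cdot|$, each error term carries a factor that tends to zero boundedly.
This gives positivity, conservation of mass, moments and uniqueness.

{\bf Compactness without regularity estimates.} Let $P_t$ be the semigroup of
$\Delta_v-v\cdot\nabla_x$. By Duhamel's formula, a localized solution $u(t)$ differs
from $P_{t-s}u(s)$ by $O(\sqrt{t-s})$ in the mean. We take $s$ on a grid, at a distance
of order $h$ from $t$. Then $u$ is within $O(\sqrt h)$ of a smooth function of finitely
many of its own time slices, which proves tightness in all variables at once. The
argument works in $L^1$, so it serves both parts of the theorem. After localization,
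friction is a harmless source term.

{\bf One mollification and a fixed point.} We first prescribe the force field and
mollify the nonlinear terms in $v$, which gives an equation with Lipschitz coefficients
in $L^2$. Positivity and moments are not needed for these approximations, since they
hold for every solution of the limit equation. The interaction is then restored by a
pathwise Picard iteration, which requires no further compactness. Limits are taken by
stable convergence, which keeps the Brownian motions and the data fixed, so no
martingale has to be identified.

{\bf The square root.} We choose approximate coefficients that equal $\sqrt r$ on
$[1/n,n]$. For each test function the approximations then eventually satisfy the limit
equation exactly, and that equation is linear in the kinetic function and the kinetic
measure.

\subsection{Remarks on the literature}\

{\bf The VFPDK equation.} We know of no proof of Theorem~\ref{thm:main} other than that
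of \cite{HWZ25}. We keep three of its ideas: the Kolmogorov semigroup as the source of
compactness, the control of the interaction by the Fisher information, and the entropy
estimate based on second moments. None of its results is used.

{\bf Conservative and quasilinear SPDEs.} The cancellation between the It\^o correction
and the quadratic variation, including the algebra in \eqref{eq:algebra}, and the
truncation near zero come from Fehrman and Gess \cite{FG24}; see \cite{FG26} for the
whole space. Kinetic functions go back to \cite{LPT94}. Uniqueness through a smooth
approximation of the $L^1$ norm was proved for uniformly parabolic equations by
Hofmanov\'a and Zhang \cite{HZ17}, and with gradient noise by Bechtel and Theewis
\cite{BT26}. Section~\ref{sec:uniq} adapts that method to the kinetic operator.

{\bf Compactness.} The kernel of $P_t$ is due to Kolmogorov \cite{Ko34}. Compactness in
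$L^1$ for the deterministic equation with integrable sources is due to DiPerna and Lions
\cite{DL88}; see \cite[Proposition 5.6]{DSWY26} for a recent proof. Discarding a short
final time interval in Duhamel's formula is a classical device for compact semigroups
\cite{BHV77}. Lemma~\ref{lem:tight} is a local, stochastic version of these ideas. The
construction of weak solutions by stable convergence is due to Jacod and M\'emin
\cite{JM81a,JM81b}; see \cite{GL26} for a recent use of such Young measures for SPDEs.
The return to the original basis is the argument of Yamada and Watanabe \cite{YW71}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:uniq} proves the a priori
bounds and uniqueness, and Section~\ref{sec:comp} contains the two compactness lemmas.
Parts (i) and (ii) of Theorem~\ref{thm:main} are completed in Sections~\ref{sec:reg}
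and~\ref{sec:sqrt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $T>0$ and a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual
conditions, with independent $d$-dimensional $(\cF_t)$-Brownian motions $B^k$, $k\ge1$.
For $H=(H^k)_k$ we write $H\,\dd B=\sum_kH^k\cdot\dd B^k$ and $|H|^2=\sum_k|H^k|^2$. Put
\[
 z=(x,v),\qquad Q=[0,T]\times\R^{2d},\qquad E=\R^{2d}\times(0,\infty)\times[0,T],
 \qquad L=\Delta_v-v\cdot\nabla_x .
\]
The norm of $L^p(\R^{2d})$ is $\|\cdot\|_p$. The bracket $\la\cdot,\cdot\ra$ denotes
integration in $z$, or in $(z,\zeta)$ when it involves the kinetic function
$\chi_f(z,\zeta)=\mathbf 1_{\{0<\zeta<f(z)\}}$. Stochastic differentials are understood
after testing against $C_c^\infty(\R^{2d})$ and integrating in time.

We fix a radially nonincreasing $\alpha\in C_c^\infty(\R^{2d};[0,1])$ that equals $1$
on the unit ball, and set
\begin{equation}\label{eq:cutoff}
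 \alpha_R(z)=\alpha(z/R),\qquad
 D\varphi=|\Delta_v\varphi|+(1+|z|)|\nabla_z\varphi| .
\end{equation}
Then $D\alpha_R\le C\mathbf 1_{\{|z|\ge R\}}$ for $R\ge1$.

\subsection{Assumptions on the noise and the coefficient}
The noise $\xi_F$ is the time derivative of $W_F=\sum_ke_kB^k$, where the $e_k$ are
smooth functions on $\R^{2d}$. Set
\[
 F_1=\sum_ke_k^2,\qquad F_2=\sum_ke_k\nabla_ve_k,\qquad F_3=\sum_k|\nabla_ve_k|^2 .
\]

\begin{assumption}\label{ass:noise}
We have $F_1,F_2\in L^\infty$ and $F_3\in L^1\cap L^\infty$. Moreover
$\nabla_vF_1=2F_2$ and $\nabla_v\cdot F_2=0$ in distributions.
\end{assumption}

As noted in \cite{HWZ25}, $F_1$ is then bounded and harmonic in $v$. By Liouville's
theorem $F_1=F_1(x)$ and $F_2=0$. Consequently
\begin{equation}\label{eq:qv}
 \sum_k|\nabla_v(e_ku)|^2=F_1|\nabla_vu|^2+F_3u^2 .
\end{equation}
By Minkowski's inequality we also have
$\big(\sum_k|\la e_k,u\ra|^2\big)^{1/2}\le\|F_1\|_\infty^{1/2}\|u\|_1$.

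We call $\sigma\in C^2([0,\infty))$ \emph{regular} if $\sigma(0)=0$ and
$\sigma,\sigma',\sigma''$ are bounded. This includes the regular coefficients of
\cite{HWZ25}, for which $\sigma'\in C_c^\infty([0,\infty))$. We extend $\sigma$ to $\R$
with the same properties and put $A(r)=\int_0^r\sigma'(s)^2\,\dd s$. The functions
$\sigma$, $\sigma'$ and $A$ are Lipschitz, and $\sigma(r)^2\le C|r|$.

\subsection{Notions of solution}
With $b=V\star_x\rho_f$, the It\^o form of \eqref{eq:main} is
\begin{equation}\label{eq:ito}
 \dd f=\Big(\cL_bf+\tfrac12\nabla_v\cdot\big(F_1\nabla_vA(f)\big)\Big)\dd t
 -\sum_k\nabla_v\big(e_k\sigma(f)\big)\cdot\dd B^k,\qquad
 \cL_bf=Lf+\nabla_v\cdot\big((v-b)f\big).
\end{equation}
The following three definitions are those of \cite{HWZ25}, in condensed notation.

\begin{definition}\label{def:weak}
A \emph{weak solution} is a nonnegative, progressively measurable, $L^1$-valued process
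$f$ with the following properties.
\begin{enumerate}
\item Almost surely, $f(0)=f_0$ and $\|f(t)\|_1=\|f_0\|_1$ for all $t$.
\item $\sup_t\E\|f(t)\|_2^2+\E\int_Q|\nabla_vf|^2+\E\sup_t\la f(t),|z|^2\ra<\infty$.
\item Almost surely, \eqref{eq:ito} holds with $b=V\star_x\rho_f$ for all $t$ and all
test functions.
\end{enumerate}
It is \emph{probabilistically strong} if it is defined on the given basis, with the
given $f_0$ and $B$.
\end{definition}

A \emph{kinetic measure for $f$} is a random nonnegative Radon measure $p$ on $E$ such
that, almost surely,
\begin{equation}\label{eq:defect}
 p\ge p_f:=\delta_{f(t,z)}(\dd\zeta)\,|\nabla_vf(t,z)|^2\,\dd z\,\dd t ,
\end{equation}
and such that $t\mapsto\int_{\{s<t\}}\psi\,\dd p$ is predictable for every
$\psi\in C_c(\R^{2d}\times(0,\infty))$. For $\psi\in C_c^\infty(\R^{2d}\times(0,\infty))$
put
\begin{align*}
 \mathcal D_\psi(f)={}&\la\chi_f,v\cdot\nabla_x\psi\ra
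 -\int\big(1+\tfrac12F_1\sigma'(f)^2\big)\nabla_vf\cdot(\nabla_v\psi)(z,f)\,\dd z\\
 &+\int\Big(\psi(z,f)\nabla_v\cdot\big((v-b)f\big)
 +\tfrac12F_3\sigma(f)^2(\partial_\zeta\psi)(z,f)\Big)\dd z,\\
 \mathcal G^k_\psi(f)={}&-\int\psi(z,f)\nabla_v\big(e_k\sigma(f)\big)\,\dd z .
\end{align*}
These expressions involve $\sigma$ only on a compact subset of $(0,\infty)$, so they
also make sense for the square root.

\begin{definition}\label{def:kin}
A \emph{renormalized kinetic solution} is a nonnegative, progressively measurable,
$L^1$-valued process $f$ that satisfies (1) and (2) above and
$\E\int_{Q\cap\{f>0\}}|\nabla_vf|^2/f<\infty$, and has a kinetic measure $p$ with the
following properties. First,
$\liminf_{N\to\infty}\E\,p(\{N\le\zeta\le N+1\})=0$. Second, almost surely, for all $t$
and $\psi$, and with $b=V\star_x\rho_f$,
\begin{equation}\label{eq:kin}
 \la\chi_{f(t)},\psi\ra=\la\chi_{f_0},\psi\ra+\int_0^t\mathcal D_\psi(f)\,\dd s
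 +\int_0^t\mathcal G_\psi(f)\,\dd B-\int_{\{s\le t\}}\partial_\zeta\psi\,\dd p .
\end{equation}
\end{definition}

\begin{definition}\label{def:sqrt}
Let $b=0$ and $\sigma(r)=\sqrt r$. A \emph{probabilistically weak renormalized kinetic
solution} consists of a stochastic basis with Brownian motions $B^k$ as above, an
initial variable with the law of $f_0$ (again denoted by $f_0$) that is measurable at
time zero, a nonnegative progressively measurable $f$, and a kinetic measure $p$ for
$f$, such that the following hold.
\begin{enumerate}
\item $f,\nabla_vf\in L^2(\Omega\times Q)$, and $\|f(t)\|_1\le\|f_0\|_1$ for almost
every $(\omega,t)$.
\item For each $\psi\in C_c^\infty(\R^{2d}\times(0,\infty))$ and
$\eta\in C_c^\infty([0,T))$, almost surely,
\begin{equation}\label{eq:kineta}
 \eta(0)\la\chi_{f_0},\psi\ra
 +\int_0^T\big(\eta'\la\chi_f,\psi\ra+\eta\,\mathcal D_\psi(f)\big)\dd t
 +\int_0^T\eta\,\mathcal G_\psi(f)\,\dd B-\int_E\eta\,\partial_\zeta\psi\,\dd p=0 .
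\end{equation}
\end{enumerate}
\end{definition}

\section{Uniqueness and a priori bounds}\label{sec:uniq}

In this section $\sigma$ is regular, and initial data satisfy \eqref{eq:data} and
\eqref{eq:datamoment}. A \emph{drift} is a bounded, progressively measurable field
$b(\omega,t,x)\in\R^d$. A \emph{solution with drift $b$} is a progressively measurable
$f$, of either sign, with $f,\nabla_vf\in L^2(\Omega\times Q)$, such that for each test
function the integrated form of \eqref{eq:ito} holds for almost every $(\omega,t)$.
Constants depend on drifts only through their bounds.

\subsection{The basic identity}
We begin with a chain rule of the type in \cite{KR81}.

\begin{lemma}\label{lem:chain}
Let $u,\nabla_vu,G,H$ be progressively measurable and square integrable on
$\Omega\times[0,T]\times K$ for every compact $K$. Let $u_0$ be $\cF_0$-measurable and
square integrable on every $\Omega\times K$. Suppose that
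\[
 \dd u=(-v\cdot\nabla_xu+\nabla_v\cdot G)\,\dd t+H\,\dd B,\qquad u(0)=u_0,
\]
holds for each test function and almost every $(\omega,t)$. Then $u$ has a version with
paths in $C([0,T];L^2_\loc)$. For every $S\in C^2(\R)$ with bounded $S''$, this version
satisfies, for all $t$,
\begin{equation}\label{eq:chain}
 \dd S(u)=\Big(-v\cdot\nabla_xS(u)+\nabla_v\cdot(S'(u)G)
 +S''(u)\big(\tfrac12|H|^2-G\cdot\nabla_vu\big)\Big)\dd t+S'(u)H\,\dd B ,
\end{equation}
and the tested stochastic integral is a martingale.
\end{lemma}

\begin{proof}
Let $\kappa_\eps$ be a mollifier of width $\eps$ in $x$ and $\eps^2$ in $v$, and denote
convolution with it by a subscript. Then $u_\eps$ has a version that is an It\^o process
at each $z$, with
\[
 \dd u_\eps=(-v\cdot\nabla_xu_\eps+\nabla_v\cdot G_\eps+r_\eps)\,\dd t+H_\eps\,\dd B,
 \qquad r_\eps=(v\cdot\nabla_x\kappa_\eps)*u .
\]
Since $\|v\cdot\nabla_x\kappa_\eps\|_1\le C\eps$, we have $r_\eps\to0$ in
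$L^2(\Omega\times[0,T]\times K)$. In the same space,
$(u_\eps,\nabla_vu_\eps,G_\eps,H_\eps)\to(u,\nabla_vu,G,H)$. It\^o's formula at each
$z$ and the stochastic Fubini theorem give \eqref{eq:chain} for $u_\eps$, with the extra
term $S'(u_\eps)r_\eps\,\dd t$.

The same formula holds for $u_\eps-u_{\eps'}$. Take $S(r)=r^2$ and a test function
$\varphi^2$. The initial term and the total variation of the $\dd t$ terms tend to zero
in mean as $\eps,\eps'\to0$. The martingale has bracket at most
$4\sup_t\|\varphi(u_\eps-u_{\eps'})\|_2^2\int_0^T\|\varphi(H_\eps-H_{\eps'})\|_2^2\,\dd t$.
The Burkholder--Davis--Gundy (BDG) and Young inequalities therefore give
$\E\sup_t\|\varphi(u_\eps-u_{\eps'})\|_2^2\to0$. This yields the continuous version,
with $\E\sup_t\|\varphi u\|_2^2<\infty$. Every term of the formula now converges,
because $S'$ is Lipschitz and $S''(u_\eps)\to S''(u)$ boundedly in measure. The square
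root of the bracket of the limiting stochastic integral is integrable, by the
Cauchy--Schwarz inequality, so this integral is a martingale.
\end{proof}

The lemma applies to solutions with a drift, and from now on we use their continuous
versions. These satisfy \eqref{eq:ito} almost surely for all $t$ and all test functions,
since the stochastic integral in \eqref{eq:ito} is an $L^2$-valued martingale.

Let $f,\tilde f$ be solutions with drifts $b,\tilde b$, and put
\[
 w=f-\tilde f,\qquad \bar\sigma=\sigma(f)-\sigma(\tilde f),\qquad
 \bar A=A(f)-A(\tilde f).
\]
Note that $|\bar\sigma|+|\bar A|\le C|w|$.

\begin{lemma}\label{lem:identity}
For every $S\in C^2(\R)$ with bounded $S''$,
\begin{equation}\label{eq:master}
\begin{split}
 \dd S(w)={}&\Big(\cL_bS(w)+\tfrac12\nabla_v\cdot\big(F_1S'(w)\nabla_v\bar A\big)
 +d\,\big(wS'(w)-S(w)\big)+S'(w)(\tilde b-b)\cdot\nabla_v\tilde f\Big)\dd t\\
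 &+S''(w)\big(\Gamma-|\nabla_vw|^2\big)\dd t
 -\sum_kS'(w)\nabla_v(e_k\bar\sigma)\cdot\dd B^k,
\end{split}
\end{equation}
where
$\Gamma=\tfrac12F_1\big(\sigma'(f)-\sigma'(\tilde f)\big)^2\nabla_vf\cdot\nabla_v\tilde f
+\tfrac12F_3\bar\sigma^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $w$, with $H^k=-\nabla_v(e_k\bar\sigma)$ and
\[
 G=\nabla_vw+\tfrac12F_1\nabla_v\bar A+G_1,\qquad G_1=(v-b)w+(\tilde b-b)\tilde f .
\]
The drifts do not depend on $v$, so $G_1$ contributes
\[
 S'(w)\nabla_v\cdot G_1=\nabla_v\cdot\big((v-b)S(w)\big)+d\,\big(wS'(w)-S(w)\big)
 +S'(w)(\tilde b-b)\cdot\nabla_v\tilde f .
\]
Expanding the products gives
\begin{equation}\label{eq:algebra}
 |\nabla_v\bar\sigma|^2-\nabla_v\bar A\cdot\nabla_vw
 =\big(\sigma'(f)-\sigma'(\tilde f)\big)^2\nabla_vf\cdot\nabla_v\tilde f .
\end{equation}
Together with \eqref{eq:qv}, this shows that
$\frac12|H|^2-\frac12F_1\nabla_v\bar A\cdot\nabla_vw=\Gamma$.
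\end{proof}

Since $\sigma(0)=0$, we may take $\tilde f=0$ and $\tilde b=b$. Then \eqref{eq:master}
is an equation for $S(f)$, with $\Gamma=\frac12F_3\sigma(f)^2$.

\begin{lemma}\label{lem:kato}
Let $\theta(r)=|r|$ or $\theta(r)=-r$, and let $0\le\varphi\in C_c^\infty(\R^{2d})$.
Almost surely, for all $t$,
\begin{equation}\label{eq:kato}
 \la\theta(w(t)),\varphi\ra\le\la\theta(w(0)),\varphi\ra
 +\int_0^t\la|b-\tilde b|\,|\nabla_v\tilde f|,\varphi\ra\,\dd s+N_\varphi(t),
\end{equation}
where $N_\varphi$ is a continuous process with
\begin{equation}\label{eq:N}
 \E\sup_{s\le t}|N_\varphi(s)|\le C\,\E\Big(\int_0^t\la|w|,D\varphi\ra^2\dd s\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:master} with $\varphi$. Take $S(r)=\sqrt{r^2+\eps^2}-\eps$ in the first
case and $S=\theta$ in the second. In both cases $|S(r)|\le|r|$, $|S'|\le1$, $S''\ge0$, and
\[
 |rS'(r)-S(r)|\le\eps,\qquad r^2S''(r)\le\eps,\qquad |r|S''(r)\le1 .
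\]
As $\eps\to0$ we have, pointwise, $S\to\theta$, $|r|S''(r)\to0$ and $S'\to\theta'$, with
the convention $\theta'(0)=0$ in the first case.

We discard the term $-S''(w)|\nabla_vw|^2\le0$. Since
$|\Gamma|\le Cw^2(1+|\nabla_vf||\nabla_v\tilde f|)$, the terms $S''(w)\Gamma$ and
$wS'(w)-S(w)$ contribute $O(\eps)$. Next,
$|\la\cL_bS(w),\varphi\ra|\le C\la|w|,D\varphi\ra$. Integration by parts in $v$ turns the
It\^o correction and the stochastic integrand into
\[
 \tfrac12\big\la F_1\bar A,\;S'(w)\Delta_v\varphi
 +S''(w)\nabla_vw\cdot\nabla_v\varphi\big\ra
 \quad\text{and}\quad
 \big\la e_k\bar\sigma,\;S'(w)\nabla_v\varphi+\varphi S''(w)\nabla_vw\big\ra .
\]
The parts containing $S''$ are bounded by
$C\la|w|S''(w)|\nabla_vw|,\varphi+|\nabla_v\varphi|\ra$, in absolute value and in
$\ell^2$ respectively. They tend to zero in $L^2(\Omega\times[0,T])$ by dominated
convergence. We obtain \eqref{eq:kato} with
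\[
 N_\varphi(t)=C\int_0^t\la|w|,D\varphi\ra\,\dd s
 +\sum_k\int_0^t\la e_k\bar\sigma,\theta'(w)\nabla_v\varphi\ra\cdot\dd B^k ,
\]
and \eqref{eq:N} follows from the BDG inequality.
\end{proof}

\subsection{Consequences}

\begin{proposition}\label{prop:apriori}
Let $f,\tilde f$ be solutions with drifts $b,\tilde b$ and initial data $f_0,\tilde f_0$.
\begin{enumerate}
\item[(a)] We have $\E\sup_t\la|f(t)|,1+|z|^2\ra\le C\,\E\la f_0,1+|z|^2\ra$. Almost surely,
$f\in C([0,T];L^1)$, and $f(t)\ge0$ and $\|f(t)\|_1=\|f_0\|_1$ for all $t$.
\item[(b)] Almost surely, for all $t$,
\begin{equation}\label{eq:stab}
 \|f(t)-\tilde f(t)\|_1\le\|f_0-\tilde f_0\|_1
 +\int_0^t\|b-\tilde b\|_{L^\infty_x}\|\nabla_v\tilde f\|_1\,\dd s .
\end{equation}
\item[(c)] With $c_\sigma=\sup_{r>0}\sigma(r)^2/r$ and a constant $C_{d,T}$ depending
only on $d$ and $T$,
\begin{equation}\label{eq:energy}
 \sup_t\E\|f(t)\|_2^2+\E\int_Q|\nabla_vf|^2
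 \le C_{d,T}\big(\E\|f_0\|_2^2+c_\sigma\|F_3\|_\infty M\big).
\end{equation}
Moreover, with a constant that depends on $b$ only through its bound,
\begin{equation}\label{eq:fisher}
 \E\int_{Q\cap\{f>0\}}\frac{|\nabla_vf|^2}{f}+\E\int_0^T\|\nabla_vf\|_1^2\,\dd t\le C .
\end{equation}
\item[(d)] The measure $p_f$ is a kinetic measure for $f$ with $\E\,p_f(E)<\infty$.
Almost surely, \eqref{eq:kin} holds with $p=p_f$ for all $t$ and $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Moments.} For $0<\eps\le1$ let $\varphi_\eps=(1+|z|^2)(1+\eps|z|^2)^{-d-1}$. Then
$\varphi_\eps\in L^2$, and $D(\alpha_R\varphi_\eps)\le C\varphi_\eps$ uniformly in
$\eps$ and $R\ge1$. Put $m(t)=\la|f(t)|,\varphi_\eps\ra$ and
$m^*(t)=\E\sup_{s\le t}m(s)$. Apply Lemma~\ref{lem:kato} with $\tilde f=0$,
$\theta=|\cdot|$ and $\varphi=\alpha_R\varphi_\eps$, and let $R\to\infty$. This gives
\[
 m^*(t)\le\E\,m(0)+C\,\E\Big(\int_0^tm^2\,\dd s\Big)^{1/2}
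 \le\E\,m(0)+\tfrac12m^*(t)+C\int_0^tm^*\,\dd s .
\]
The middle expression is finite because $m\le\|\varphi_\eps\|_2\|f\|_2$. Gronwall's
lemma and the limit $\eps\to0$ give the moment bound. Together with continuity in
$L^2_\loc$, it gives continuity in $L^1$.

\emph{Stability, sign and mass.} Take $\varphi=\alpha_R$ in Lemma~\ref{lem:kato}. By
\eqref{eq:N} and the moment bound, $\E\sup_t|N_{\alpha_R}|\le CR^{-2}$. Letting
$R\to\infty$ with $\theta=|\cdot|$ proves (b). With $\tilde f=0$, the two choices of
$\theta$ give
\[
 \int|f(t)|\,\dd z\le\int f_0\,\dd z\le\int f(t)\,\dd z .
\]
Hence $f(t)\ge0$, and the mass is conserved.

\emph{Energy and Fisher information.} Let $S$ be convex with $S(0)=S'(0)=0$ and bounded
$S''$. Test \eqref{eq:master} for $\tilde f=0$ with $\alpha_R$ and take expectations.
The terms containing derivatives of $\alpha_R$ are bounded by
$C\,\E\int_{Q\cap\{|z|\ge R\}}(f^2+|\nabla_vf|^2)$, which tends to zero. Thus
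\begin{equation}\label{eq:global}
 \E\int S(f(t))+\E\int_0^t\!\!\int S''(f)|\nabla_vf|^2
 =\E\int S(f_0)
 +\E\int_0^t\!\!\int\Big(d\,\big(fS'(f)-S(f)\big)+\tfrac12F_3\sigma(f)^2S''(f)\Big).
\end{equation}
The choice $S(r)=r^2$ and Gronwall's lemma give \eqref{eq:energy}.

Now take $S''(r)=(|r|+\delta)^{-1}$ with $0<\delta\le1$. For $r\ge0$ we have
$rS'-S\le r$ and $\sigma^2S''\le c_\sigma$. Because mass is conserved, we may replace
$S$ in the two endpoint terms of \eqref{eq:global} by
$\Psi(r)=S(r)+r\log\delta=\int_0^r\log(s+\delta)\,\dd s$. This function satisfies
\[
 -|z|^2r-e^{-|z|^2}\le r\log r-r\le\Psi(r)\le\tfrac12r^2 .
\]
Therefore
\[
 \E\int_Q\frac{|\nabla_vf|^2}{f+\delta}\le\tfrac12\E\|f_0\|_2^2+\E\la f(T),|z|^2\ra
 +\pi^d+dTM+\tfrac12c_\sigma T\|F_3\|_1 .
\]
Let $\delta\to0$. Then $\nabla_vf=0$ almost everywhere on $\{f=0\}$, and
\eqref{eq:fisher} follows since $\|\nabla_vf\|_1^2\le M\int_{\{f>0\}}|\nabla_vf|^2/f$.

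\emph{Kinetic formulation.} By \eqref{eq:energy}, $\E\,p_f(E)<\infty$. The processes
$t\mapsto\int_{\{s<t\}}\psi\,\dd p_f$ are continuous and adapted, so $p_f$ is a kinetic
measure. Let $\psi(z,\zeta)=\varphi(z)S'(\zeta)$ with $S'\in C_c^\infty((0,\infty))$ and
$S(0)=0$. For this $\psi$, \eqref{eq:kin} is exactly \eqref{eq:master} with
$\tilde f=0$, tested with $\varphi$. For general $\psi$, the Sobolev inequality in
$\zeta$ gives
$|\mathcal G^k_\psi(f)|\le C\|\psi\|_{H^1(\R^{2d+1})}\|\nabla_v(e_k\sigma(f))\|_2$.
So the stochastic term in \eqref{eq:kin} is the pairing of $\psi$ with a continuous
$H^{-1}(\R^{2d+1})$-valued martingale. Outside one null set, all terms of
\eqref{eq:kin} are thus continuous in $\psi$. The claim follows by density of the span
of a countable family of products.
\end{proof}

\begin{theorem}\label{thm:uniq}
Let $V\in L^\infty$. Every weak solution is a renormalized kinetic solution. Two weak
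solutions $f,\tilde f$ driven by the same noise satisfy, almost surely for all $t$,
\begin{equation}\label{eq:stabV}
 \|f(t)-\tilde f(t)\|_1\le\|f_0-\tilde f_0\|_1
 \exp\Big(\|V\|_\infty\int_0^t\|\nabla_v\tilde f\|_1\,\dd s\Big),
\end{equation}
and the exponential is finite. In particular, weak solutions are pathwise unique.
\end{theorem}

\begin{proof}
A weak solution is a solution with the drift $V\star_x\rho_f$, which is bounded by
$\|V\|_\infty M$. It is indistinguishable from its continuous version, since both are
continuous in time as distributions. Proposition~\ref{prop:apriori}(c) and (d) give the
first claim, the condition at $\zeta=\infty$ being a consequence of $\E\,p_f(E)<\infty$.
For the second claim, insert
$\|V\star_x(\rho_f-\rho_{\tilde f})\|_{L^\infty_x}\le\|V\|_\infty\|f-\tilde f\|_1$ in
\eqref{eq:stab}, and use \eqref{eq:fisher} and Gronwall's lemma.
\end{proof}

\section{Compactness from the kinetic semigroup}\label{sec:comp}

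\subsection{Tightness}
Let $\beta$ be a $d$-dimensional Brownian motion, and let $q_t$ be the density of the
nondegenerate Gaussian vector $\sqrt2\,(-\int_0^t\beta_s\,\dd s,\beta_t)$. The semigroup
generated by $L$ is
\[
 P_tu(x,v)=\int q_t(x'-x+tv,\,v'-v)\,u(x',v')\,\dd x'\,\dd v' .
\]
Its kernel is smooth for $t>0$ and has integral one in each of $z$ and $z'$. Brownian
scaling gives $q_t(x,v)=t^{-2d}q_1(t^{-3/2}x,t^{-1/2}v)$, so
$\|\nabla_vq_t\|_1=Ct^{-1/2}$. An integration by parts in $v'$ yields the second of the
two bounds
\begin{equation}\label{eq:P}
 \|P_tu\|_p\le\|u\|_p\quad(p=1,2),\qquad
 \|P_t\nabla_v\cdot G\|_1\le Ct^{-1/2}\|G\|_1 .
\end{equation}
These are the only estimates on $P_t$ that we need.

We also use the following elementary fact about random variables $X_n$ in a separable
Banach space.
\begin{itemize}
\item[(T)] If for each $\eps>0$ there is a tight sequence $X_n^\eps$ with
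$\sup_n\E\|X_n-X_n^\eps\|\le\eps$, then $(X_n)$ is tight.
\end{itemize}
Indeed, given $\gamma>0$, Markov's inequality provides compact sets $C_j$ with
$\PP(\operatorname{dist}(X_n,C_j)>2^{-j})\le2^{-j}\gamma$ for all $n$ and $j\ge1$. The
set $\bigcap_j\{\operatorname{dist}(\cdot,C_j)\le2^{-j}\}$ is closed and totally
bounded, and it contains $X_n$ with probability at least $1-\gamma$.

Let $\cX=L^1_\loc(Q)$. A sequence is tight in $\cX$ as soon as its restrictions are
tight in $L^1([0,T]\times K)$ for every compact $K$.

\begin{lemma}\label{lem:tight}
Let $u_n$ be adapted processes with continuous paths in $L^1_\loc(\R^{2d})$, such that
\[
 \dd u_n=(Lu_n+\nabla_v\cdot G_n+g_n)\,\dd t+H_n\,\dd B
\]
with progressively measurable $G_n,g_n,H_n$. Suppose that, for every compact $K$,
\[
 \sup_n\Big(\sup_t\E\int_K|u_n(t)|
 +\E\int_0^T\!\!\int_K\big(|G_n|+|g_n|+|H_n|^2\big)\Big)<\infty .
\]
Then $(u_n)$ is tight in $\cX$.
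\end{lemma}

\begin{proof}
We have
\[
 \alpha_RLu=L(\alpha_Ru)-2\nabla_v\cdot(u\nabla_v\alpha_R)
 +u(\Delta_v\alpha_R+v\cdot\nabla_x\alpha_R),
\]
and $\alpha_R\nabla_v\cdot G=\nabla_v\cdot(\alpha_RG)-G\cdot\nabla_v\alpha_R$. Hence
$\alpha_Ru_n$ satisfies the same hypotheses, and we may assume that all functions are
supported in one closed ball $K$. We drop the index $n$. Testing the equation on $[s,t]$
with the smooth function $r\mapsto P_{t-r}^*\varphi$ gives Duhamel's formula
\[
 u(t)-P_{t-s}u(s)=\int_s^tP_{t-r}(\nabla_v\cdot G+g)\,\dd r+\int_s^tP_{t-r}H\,\dd B .
\]
Let $h=T/m$ and $t_j=jh$. Define $u^h=0$ on $[0,h)$ and
\[
 u^h(t)=P_{t-t_j}u(t_j)\qquad\text{for }t\in[t_{j+1},t_{j+2}),\quad 0\le j\le m-2 .
\]
Here $h\le t-t_j<2h$. We use Duhamel's formula with $s=t_j$, the bounds \eqref{eq:P} and
It\^o's isometry in $L^2$, and we integrate in $t$. This gives
\begin{align*}
 \E\|u-u^h\|_{L^1([0,T]\times K)}\le{}&h\sup_t\E\|u(t)\|_1
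 +C\sqrt h\;\E\int_Q|G|+2h\,\E\int_Q|g|\\
 &+C\Big(h\,\E\int_Q|H|^2\Big)^{1/2}\le C\sqrt h ,
\end{align*}
uniformly in $n$. The kernel of $P_\tau$ is smooth for
$(\tau,z,z')\in[h,2h]\times K\times K$. So on each cell $[t_{j+1},t_{j+2})\times K$, the
$C^1$ norm of $u^h$ is at most $C_h\|u(t_j)\|_1$. There are finitely many cells, so the
Arzel\`a--Ascoli theorem and Markov's inequality show that $(u_n^h)_n$ is tight in
$L^1([0,T]\times K)$. Now apply (T).
\end{proof}

\subsection{Passage to the limit}
We use Prokhorov's theorem for stable convergence, in the following form; see
\cite{JM81a} or \cite[Chapter 3]{HL15}.

\begin{theorem}\label{thm:stable}
Let $(Y_n)$ be a tight sequence of random variables on $(\Omega,\cF,\PP)$ with values in
a Polish space $\cY$. There are a subsequence and a Markov kernel $\mu_\omega(\dd y)$
from $\Omega$ to $\cY$ such that
\[
 \E\,\Phi(\cdot,Y_n)\to\iint\Phi(\omega,y)\,\mu_\omega(\dd y)\,\PP(\dd\omega)
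\]
for every bounded $\Phi$ that is measurable in $\omega$ and continuous in $y$.
\end{theorem}

We take $\cY=\cX\times\mathcal M$, where $\mathcal M$ is the Polish space of nonnegative
Radon measures on $E$ with the vague topology, and we write $y=(f,p)$. Let $\cY_t$ be
the $\sigma$-field generated by the integrals of $f$ and $p$ against continuous
functions with compact support in $\{s<t\}$. Call a random variable in $\cY$
\emph{adapted} if it is $\cF_t/\cY_t$-measurable for every $t$. Its first component then
has a progressively measurable version, namely
$\limsup_mm\int_{(t-1/m)^+}^tf(s,z)\,\dd s$.

A \emph{residual} is an expression
\[
 \cR(y)=\Phi(\omega,y)+\int_0^T\eta(t)\,\mathcal G(f(t))\,\dd B .
\]
Here $\Phi$ is measurable in $\omega$ and continuous in $y$, $\eta$ is continuous, and
$\mathcal G:L^1_\loc(\R^{2d})\to\ell^2$ satisfies, for some compact $K$,
\begin{equation}\label{eq:res}
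 |\mathcal G(u)-\mathcal G(u')|\le C\min\big\{1,\|u-u'\|_{L^1(K)}\big\}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $(Y_n)$ be tight and adapted, and take the subsequence and the kernel $\mu$ of
Theorem~\ref{thm:stable}. Equip $\bar\Omega=\Omega\times\cY$ with
$\bar\PP=\PP(\dd\omega)\mu_\omega(\dd y)$ and the usual augmentation of
$(\cF_t\otimes\cY_t)$.
\begin{enumerate}
\item[(a)] For $\mathcal U\in\cY_t$, the variable $\mu(\mathcal U)$ is
$\cF_t$-measurable. The $B^k$ are independent Brownian motions on this extension.
\item[(b)] The $Y_n$ converge in law to the coordinate $y$. In particular, closed
constraints and bounds on the means of nonnegative lower semicontinuous functionals
pass to $y$.
\item[(c)] If $\cR$ is a residual and $\cR(Y_n)\to0$ in probability, then $\cR(y)=0$
$\bar\PP$-almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is bounded, continuous and $\cY_t$-measurable, then $\mu(\phi)$ is the weak
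limit in $L^2(\PP)$ of the $\cF_t$-measurable variables $\phi(Y_n)$. So it is
$\cF_t$-measurable, and a monotone class argument extends this to
$\phi=\mathbf 1_{\mathcal U}$. Let $\xi$ be bounded and $\cF_t$-measurable, and let $Z$
be a bounded function of the increments of $B$ after $t$. Then
$\bar\E[\xi\mathbf 1_{\mathcal U}Z]=\E[\xi\mu(\mathcal U)Z]
=\bar\E[\xi\mathbf 1_{\mathcal U}]\,\bar\E Z$. This proves (a). For (b), take $\Phi$
independent of $\omega$ in Theorem~\ref{thm:stable}.

For (c), let $\mathcal H=L^2(0,T;\ell^2)$ and $t_j=jT/m$. Let $\Pi_m$ be the operator on
$\mathcal H$ that keeps the first $m$ coordinates, replaces a function on
$[t_{j+1},t_{j+2})$ by its mean over $[t_j,t_{j+1})$, and sets it to zero on $[0,t_1)$.
These contractions converge strongly to the identity, hence uniformly on compact sets.
By \eqref{eq:res}, the map $I(y)=\eta\,\mathcal G(f(\cdot))$ is continuous from $\cY$ to
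$\mathcal H$. Tightness therefore gives $\|\Pi_mI(Y_n)-I(Y_n)\|_{\mathcal H}\to0$ in
probability, uniformly in $n$. Put $\cR_m=\Phi+\int_0^T\Pi_mI\,\dd B$. For progressively
measurable $\xi$ we have the standard inequality
\[
 \PP\Big(\Big|\int_0^T\xi\,\dd B\Big|>\eps\Big)
 \le\gamma^2/\eps^2+\PP(\|\xi\|_{\mathcal H}>\gamma).
\]
It shows that $\cR_m(Y_n)\to\cR(Y_n)$ in probability, uniformly in $n$, and likewise
$\cR_m(y)\to\cR(y)$ in $\bar\PP$-probability. The stochastic integral in $\cR_m$ is a
finite sum, so Theorem~\ref{thm:stable} applies to $1\wedge|\cR_m|$. Hence
$\bar\E[1\wedge|\cR(y)|]=\lim_n\E[1\wedge|\cR(Y_n)|]=0$.
\end{proof}

The functional $f\mapsto\int_Q(f^2+|\nabla_vf|^2)$, set to $+\infty$ where it is not
defined, is lower semicontinuous on $\cX$. By (b), energy bounds pass to the limit.

\section{Existence for regular coefficients}\label{sec:reg}

In this section $\sigma$ is regular and $f_0$ satisfies \eqref{eq:data} and
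\eqref{eq:datamoment}.

\subsection{A prescribed drift}

\begin{proposition}\label{prop:exist}
For every drift $b$ there is a unique solution $f^b$ with drift $b$ and initial datum
$f_0$ on the given stochastic basis.
\end{proposition}

\begin{proof}
Uniqueness is contained in \eqref{eq:stab}. We prove existence in three steps.

\emph{Step 1: approximation.} Let $J_n$ be convolution in $v$ with an even mollifier of
width $1/n$. Put $c_n=\alpha_nv-b$. Each $c_n$ is bounded, and uniformly in $n$ we have
$|c_n|\le|v|+C$ and $|\nabla_v\cdot c_n|\le C$. Consider
\begin{equation}\label{eq:scheme}
 \dd f^n=(Lf^n+\nabla_v\cdot G_n)\,\dd t+H_n\,\dd B,\qquad f^n(0)=f_0,
\end{equation}
where $u^n=J_nf^n$ and
\[
 G_n=J_n\big(c_nu^n+\tfrac12F_1\nabla_vA(u^n)\big),\qquad
 H_n^k=-J_n\nabla_v\big(e_k\sigma(u^n)\big).
\]
The operator $J_n$ commutes with $F_1$ and absorbs the $v$-derivatives. Hence
$\nabla_v\cdot G_n\in L^2$ and $H_n\in L^2(\R^{2d};\ell^2)$ are globally Lipschitz
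functions of $f^n\in L^2$, and they vanish at zero. Since $P_t$ is a strongly continuous
contraction semigroup on $L^2$, the contraction mapping principle gives a mild solution
in $L^2(\Omega;C([0,T];L^2))$, which solves \eqref{eq:scheme} in distributions
\cite[Chapters 6 and 7]{DZ14}.

The Schwartz space is invariant under $P_t$, so it is a core for $L$. Thus
$\la Lu,u\ra=-\|\nabla_vu\|_2^2$ on the domain of $L$. Apply It\^o's formula to
$\|\lambda(\lambda-L)^{-1}f^n\|_2^2$ and let $\lambda\to\infty$. By lower
semicontinuity,
\[
 \E\|f^n(t)\|_2^2+2\E\int_0^t\|\nabla_vf^n\|_2^2\,\dd s
 \le\E\|f_0\|_2^2+\E\int_0^t\big(2\la f^n,\nabla_v\cdot G_n\ra+\|H_n\|_2^2\big)\dd s .
\]
Because $J_n$ is a self-adjoint contraction, \eqref{eq:qv} gives
\begin{align*}
 2\la f^n,\nabla_v\cdot G_n\ra
 &=\int(\nabla_v\cdot c_n)(u^n)^2-\int F_1|\nabla_v\sigma(u^n)|^2,\\
 \|H_n\|_2^2&\le\int F_1|\nabla_v\sigma(u^n)|^2+\int F_3\sigma(u^n)^2 .
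\end{align*}
The sum is at most $C\|f^n\|_2^2$. By Gronwall's lemma,
\begin{equation}\label{eq:schemebound}
 \sup_n\Big(\sup_t\E\|f^n(t)\|_2^2+\E\int_Q|\nabla_vf^n|^2\Big)<\infty .
\end{equation}
So $G_n$ and $H_n$ are bounded in $L^2(\Omega\times[0,T]\times K)$ for every compact $K$,
and $(f^n)$ is tight in $\cX$ by Lemma~\ref{lem:tight}.

\emph{Step 2: a solution on an extension.} Apply Lemma~\ref{lem:limit} to $Y_n=(f^n,0)$.
By \eqref{eq:schemebound}, the coordinate $f$ satisfies
$f,\nabla_vf\in L^2(\bar\Omega\times Q)$. For $\varphi\in C_c^\infty(\R^{2d})$ and
$\eta\in C_c^\infty([0,T))$ consider
\begin{align*}
 \cR(f)={}&\eta(0)\la f_0,\varphi\ra+\int_0^T\la f,\eta'\varphi+\eta L^*\varphi\ra\,\dd t\\
 &+\int_0^T\eta\Big(\tfrac12\la F_1A(f),\Delta_v\varphi\ra
 -\la(v-b)f,\nabla_v\varphi\ra\Big)\dd t
 +\sum_k\int_0^T\eta\,\la e_k\sigma(f),\nabla_v\varphi\ra\cdot\dd B^k .
\end{align*}
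This is a residual, since $A$ and $\sigma$ are Lipschitz and $\sigma$ is bounded. For
large $n$, \eqref{eq:scheme} says that $\cR(f^n)$ vanishes if $(f^n,\varphi)$ is
replaced by $(u^n,J_n\varphi)$ in the second line. We have
$\|u^n-f^n\|_2\le n^{-1}\|\nabla_vf^n\|_2$, and $J_n\varphi\to\varphi$ in $C^2$ with
supports in a fixed compact set. By \eqref{eq:schemebound}, $\E|\cR(f^n)|\to0$, and so
$\cR(f)=0$ almost surely. Letting $\eta$ run through a countable dense set, we see that
$f$ is a solution with drift $b$ on the extension.

\emph{Step 3: return to the given basis.} Equip $\Omega\times\cY\times\cY$ with the
measure $\PP(\dd\omega)\mu_\omega(\dd y)\mu_\omega(\dd\tilde y)$ and the augmentation of
$(\cF_t\otimes\cY_t\otimes\cY_t)$. The $B^k$ remain Brownian motions, by the argument for
Lemma~\ref{lem:limit}(a). On any of these bases, $\cR$ is the limit in probability of
the finite sums $\cR_m$, so the identity $\cR=0$ depends only on the joint law of
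$(\omega,y)$. Hence both coordinates $f$ and $\tilde f$ are solutions with drift $b$ and
datum $f_0$. By \eqref{eq:stab} they coincide. Therefore
$\mu_\omega=\delta_{(f^b(\omega),0)}$ for almost every $\omega$. By
Lemma~\ref{lem:limit}(a), $f^b$ is adapted, and it is a solution on the given basis.
\end{proof}

\subsection{The interaction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $b^0=0$, $f^n=f^{b^n}$ and $b^{n+1}=V\star_x\rho_{f^n}$. By conservation of mass,
all these drifts are bounded by $\|V\|_\infty M$. So the bound \eqref{eq:fisher} is
uniform in $n$, and
\[
 \Lambda(t):=\Big(\sum_{n\ge1}n^{-3/2}\|\nabla_vf^n(t)\|_1^2\Big)^{1/2}
\]
belongs to $L^2(0,T)$ almost surely. Let
$\delta_n(t)=\sup_{s\le t}\|b^{n+1}(s)-b^n(s)\|_{L^\infty_x}$. Since
$\|\nabla_vf^n\|_1\le n^{3/4}\Lambda$, \eqref{eq:stab} gives, for $n\ge1$,
\[
 \delta_n(t)\le\|V\|_\infty\sup_{s\le t}\|f^n(s)-f^{n-1}(s)\|_1
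 \le\|V\|_\infty\,n^{3/4}\int_0^t\Lambda\,\delta_{n-1}\,\dd s .
\]
By induction,
\[
 \delta_n(T)\le\|V\|_\infty M\,\frac{(n!)^{3/4}}{n!}
 \Big(\|V\|_\infty\int_0^T\Lambda\,\dd s\Big)^n ,
\]
which is summable. Thus, almost surely, $b^n$ converges uniformly in $(t,x)$ to a drift
$b$. Using \eqref{eq:stab} once more,
\[
 \sup_t\|f^n(t)-f^b(t)\|_1\le\int_0^T\|b^n-b\|_{L^\infty_x}\|\nabla_vf^b\|_1\,\dd s\to0 .
\]
Hence $b=V\star_x\rho_{f^b}$. By Proposition~\ref{prop:apriori}, $f^b$ is a weak
solution on the given basis. By Theorem~\ref{thm:uniq}, it is unique and it is a
renormalized kinetic solution. The construction applies in particular to the augmented
filtration generated by $f_0$ and $B$, so the solution is adapted to that filtration.
\end{proof}

\section{The square-root coefficient}\label{sec:sqrt}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $\vartheta_n\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $[1/n,n]$. The
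coefficient $\sigma_n(r)=\vartheta_n(r)\sqrt r$ is regular, with $c_{\sigma_n}\le1$. The
datum $f_0\mathbf 1_{\{|z|\le n\}}$ satisfies \eqref{eq:data} and \eqref{eq:datamoment}.
Let $f^n$ be the corresponding solution with drift $0$, and let $p^n=p_{f^n}$. By
Proposition~\ref{prop:apriori}, $f^n\ge0$, $\|f^n(t)\|_1\le\|f_0\|_1$, and
\begin{equation}\label{eq:sqrtbound}
 \sup_n\Big(\sup_t\E\|f^n(t)\|_2^2+\E\int_Q|\nabla_vf^n|^2\Big)<\infty .
\end{equation}

\emph{Step 1: tightness.} Fix $m$ and let $S(r)=\int_0^r\vartheta_m$. By
\eqref{eq:master} with $\tilde f=0$, the process $u_n=S(f^n)$ satisfies the equation of
Lemma~\ref{lem:tight} with
\begin{align*}
 G_n&=vS(f^n)+\tfrac12F_1S'(f^n)\sigma_n'(f^n)^2\nabla_vf^n,\\
 g_n&=d\,\big(f^nS'(f^n)-S(f^n)\big)
 +S''(f^n)\big(\tfrac12F_3\sigma_n(f^n)^2-|\nabla_vf^n|^2\big),\\
 H_n^k&=-S'(f^n)\nabla_v\big(e_k\sigma_n(f^n)\big).
\end{align*}
For all but finitely many $n$ we have $\sigma_n(r)=\sqrt r$ near the support of $S'$.
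Thus, on each compact $K$,
\[
 |u_n|+|G_n|+|g_n|+|H_n|^2\le C_{m,K}\big(1+|\nabla_vf^n|^2\big).
\]
By \eqref{eq:sqrtbound} and Lemma~\ref{lem:tight}, $(S(f^n))_n$ is tight in $\cX$. Since
$0\le r-S(r)\le(1+r^2)/m$ for $r\ge0$, the criterion (T) shows that $(f^n)$ is tight in
$\cX$. The sequence $(p^n)$ is tight in $\mathcal M$, because $\sup_n\E\,p^n(E)<\infty$
and sets of measures with bounded mass are vaguely relatively compact.

Apply Lemma~\ref{lem:limit} to $Y_n=(f^n,p^n)$. We check that the coordinates $(f,p)$,
with the original $f_0$ and $B$, form a solution on the extension. By
Lemma~\ref{lem:limit}(b), $f\ge0$ and $f,\nabla_vf\in L^2(\bar\Omega\times Q)$.

\emph{Step 2: the equation.} For $u,\nabla_vu\in L^2$ and
$\phi\in C_c^\infty(\R^{2d}\times(0,\infty))$, the chain rule gives
\begin{equation}\label{eq:parts}
 \int\phi(z,u)\nabla_vu\,\dd z=-\la\chi_u,\nabla_v\phi\ra,\qquad
 \int\phi(z,u)\,\dd z=\la\chi_u,\partial_\zeta\phi\ra .
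\end{equation}
The first identity remains true if $\phi$ is multiplied by $F_1(x)$, and the second if
it is multiplied by $F_3(z)$. For $b=0$ and $\sigma(r)=\sqrt r$ we obtain
\begin{align*}
 \mathcal D_\psi(u)&=\Big\la\chi_u,\Big(1+\frac{F_1}{8\zeta}\Big)\Delta_v\psi
 +v\cdot\nabla_x\psi-v\cdot\nabla_v\psi+d\,\zeta\partial_\zeta\psi
 +\frac{F_3}2\partial_\zeta(\zeta\partial_\zeta\psi)\Big\ra,\\
 \mathcal G_\psi^k(u)&=\Big\la\chi_u,\frac{e_k\nabla_v\psi}{2\sqrt\zeta}
 -\sqrt\zeta\,\partial_\zeta\psi\,\nabla_ve_k\Big\ra .
\end{align*}
We use these formulas to define $\mathcal D_\psi$ and $\mathcal G_\psi$ on all of
$L^1_\loc$. The functions paired with $\chi_u$ have compact support and are bounded, in
$\ell^2$ in the second line. Moreover $\int|\chi_u-\chi_{u'}|\,\dd\zeta\le|u-u'|$. So
the left-hand side of \eqref{eq:kineta} is a residual $\cR(f,p)$.

For large $n$, the support of $\psi$ lies in $\{|z|<n,\ 1/n<\zeta<n\}$, where the
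approximations of $\sigma$ and $f_0$ are exact. Proposition~\ref{prop:apriori}(d) and an
integration by parts in time then give $\cR(f^n,p^n)=0$. By Lemma~\ref{lem:limit}(c),
\eqref{eq:kineta} holds.

\emph{Step 3: the kinetic measure and the mass.} Let $\phi\in C_c^\infty(E)$ and
$\Xi\in C_c^\infty(Q;\R^d)$. By \eqref{eq:parts} and $|a|^2\ge2a\cdot\Xi-|\Xi|^2$, each
pair $(f^n,p^n)$ satisfies
\[
 \int_E\phi^2\,\dd p\ge-2\int_0^T\la\chi_f,\nabla_v\cdot(\phi\,\Xi)\ra\,\dd t
 -\int_Q|\Xi|^2 .
\]
These inequalities, for all $\phi$ and $\Xi$, define a closed subset of $\cY$. So they
hold for $(f,p)$ almost surely. Using \eqref{eq:parts} again and taking the supremum
over $\Xi$, we find
\[
 \int_E\phi^2\,\dd p\ge\int_Q\phi(z,f,t)^2|\nabla_vf|^2\,\dd z\,\dd t .
\]
Since $\phi$ is arbitrary, this is \eqref{eq:defect}. The processes
$t\mapsto\int_{\{s<t\}}\psi\,\dd p$ are adapted and left-continuous, hence predictable.
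So $p$ is a kinetic measure for $f$.

Finally, $\int_0^T\big(\la f(t),\alpha_R\ra-\|f_0\|_1\big)^+\dd t$ is a residual without
a stochastic term, and it vanishes at every $f^n$. It therefore vanishes at $f$. Letting
$R\to\infty$ gives $\|f(t)\|_1\le\|f_0\|_1$ for almost every $(\omega,t)$, and all
requirements of Definition~\ref{def:sqrt} are met.
\end{proof}

\end{document}
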